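\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\title[Ergodic sums over rotations: a coupling proof]{A coupling proof of the invariance principle for ergodic sums over rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05, 60F17; Secondary: 11A55, 37E10}
\keywords{rotation, bounded variation, coupling, central limit theorem, almost sure invariance principle}

\begin{document}

\begin{abstract}
Conze, Isola and Le Borgne proved a CLT and an almost sure invariance principle for the ergodic sums of a BV function over an irrational rotation, along times built from large partial quotients. We give a short, self-contained proof. The starting point of the orbit is constructed from independent uniform variables, in such a way that the ergodic sums stay at a bounded distance from sums of independent variables. The argument needs weaker hypotheses and replaces the error $o(n^{1/2-\lambda})$ by $O(1)$.
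\end{abstract}

\maketitle

\tableofcontents

\section*{\bf Introduction}

Let $x\mapsto x+\alpha \bmod 1$ be an irrational rotation and $\varphi$ a centered function of bounded variation (BV). The ergodic sums $\varphi_L(x)=\sum_{j=0}^{L-1}\varphi(x+j\alpha)$ remain bounded when $L$ runs through the denominators $q_n$ of $\alpha$. A central limit theorem (CLT) can therefore only hold along well chosen times.

For $\varphi=1_{[0,\frac12[}-1_{[\frac12,1[}$, such times were found by F.~Huveneers \cite{Hu09}. J.-P.~Conze, S.~Isola and S.~Le~Borgne \cite[Theorem 2.1]{CoIsLe19} considered BV functions and times $L_n=q_{t_1}+\dots+q_{t_n}$, with partial quotients $a_{t_k+1}\geq k^\beta$, $\beta>1$. Under a lower bound on the variance, they obtained a CLT and an almost sure invariance principle (ASIP). Their proof passes to a lacunary series by a Fourier estimate and computes the variance by quasi-orthogonality. It then appeals to an extension of the ASIP of Berkes and Philipp \cite{BePh79}, for which the reader is asked to adapt the original martingale argument. The decorrelation method of \cite{Hu09} and \cite{CoLe22} reaches bounded partial quotients, but these papers do not treat the ASIP.

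Here we prove the theorem of \cite{CoIsLe19} without Fourier series and without any limit theorem for dependent variables. Instead of choosing $x$ and then showing that the successive blocks of the ergodic sum are almost independent, we choose independent variables first and build $x$ from them. A single pointwise inequality then yields the variance, the CLT and the ASIP. The only probabilistic facts quoted are Lindeberg's CLT, Kolmogorov's strong law and elementary properties of Brownian motion, all to be found in \cite{Du19}.

Several of the ideas are known. The comparison of $\varphi_q$ with a $\frac1q$-periodic function comes from \cite{Hu09} and \cite{CoIsLe19}. That very lacunary systems are small perturbations of independent ones goes back at least to Hawkes \cite{Ha80} and Berkes \cite{Be88}. For a H\"older function $f$, an almost surely summable approximation of $f(n_kx)$ by i.i.d.\ variables is stated by Aistleitner, Berkes and Tichy in \cite[end of Section 3]{AiBeTi12}. Lemma \ref{start} below is an explicit form of this principle. The passage from independent variables to Brownian motion is Skorokhod's \cite{Sk65}. Our contribution is to apply the coupling directly to the orbit of the rotation, with errors dominated by \emph{independent} variables (Proposition \ref{approx}).

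Section \ref{secApprox} contains the coupling. The theorem is deduced in Section \ref{secCLT}, which ends with a two-dimensional ASIP left open in \cite{CoIsLe19}. Skorokhod's embedding is proved in the appendix, in the form that we use.

\vskip 5mm
{\bf Preliminaries}

Let $\alpha=[0;a_1,a_2,\dots]$ be irrational, with convergents $p_n/q_n$. The integers $p_n,q_n$ are coprime and (see \cite{Kh97})
\begin{equation}\label{cf}
q_{n+1}=a_{n+1}q_n+q_{n-1},\qquad |q_n\alpha-p_n|\leq \frac1{q_{n+1}}.
\end{equation}
In particular $q_{n+2}\geq 2q_n$, so that
\begin{equation}\label{tail}
\sum_{i>n}\frac1{q_i}\leq \frac2{q_{n+1}}+\frac2{q_{n+2}}\leq\frac4{q_{n+1}}.
\end{equation}

Functions on the circle are viewed as 1-periodic functions on $\R$. ``Uniform'' refers to the Lebesgue measure $\mu$ on $[0,1[$. We write $\mathcal C$ for the class of real BV functions with $\mu(\varphi)=0$, and $V=V(\varphi)$ for the variation of $\varphi$ on $[0,1]$.

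\vskip 3mm
{\it Notation}

For a 1-periodic function $g$ and $q\geq1$ we put, as in \cite{CoIsLe19},
$$\widehat g_q(u):=\sum_{j=0}^{q-1}g\Bigl(\frac{u+j}q\Bigr).$$
This function is 1-periodic, with integral $q\,\mu(g)$. If $p$ is prime to $q$, then $j\mapsto jp$ permutes the residues modulo $q$, whence
\begin{equation}\label{hat}
\sum_{j=0}^{q-1}g\Bigl(y+\frac{jp}q\Bigr)=\widehat g_q(qy).
\end{equation}
Let $\varphi\in\mathcal C$. For $0\le u\le u'\le1$, the intervals $[\frac{u+j}q,\frac{u'+j}q]$ do not overlap, so $|\widehat\varphi_q(u')-\widehat\varphi_q(u)|\leq V$. As $\widehat\varphi_q$ is centered, we get
\begin{equation}\label{bound}
\|\widehat\varphi_q\|_\infty\leq V.
\end{equation}

Throughout, $(t_k)_{k\geq1}$ is a strictly increasing sequence of positive integers, and
$$m_k:=q_{t_k},\qquad L_0:=0,\qquad L_n:=m_1+\dots+m_n,$$
$$\sigma_n^2:=\sum_{k=1}^n\|\widehat\varphi_{m_k}\|_2^2,\qquad A:=\sum_{k\geq1}\frac1{a_{t_k+1}}.$$

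\section{\bf Approximation of subsequences of ergodic sums}\label{secApprox}

In this section $U_0,U_1,U_2,\dots$ are independent uniform variables, on an arbitrary probability space.

\subsection{\bf Construction of the starting point}

\

At step $k$ we cut $[0,1[$ into $m_k$ equal intervals, and we draw the current point anew inside the interval which contains it:
$$X_0:=U_0,\qquad X_k:=\frac{\lfloor m_kX_{k-1}\rfloor+U_k}{m_k}.$$

\begin{lem}\label{start}
The sequence $(X_k)$ converges to a uniform variable $X$, and for $k\geq1$
$$m_kX_k=U_k \bmod 1,\qquad |X-X_k|\leq\frac4{q_{t_k+1}}.$$
\end{lem}

\begin{proof}
The congruence is clear. If $X_{k-1}$ is uniform, then $\lfloor m_kX_{k-1}\rfloor$ is equidistributed on $\{0,\dots,m_k-1\}$ and independent of $U_k$, so $X_k$ is uniform. Since $|X_k-X_{k-1}|\leq1/q_{t_k}$, the convergence and the inequality follow from (\ref{tail}). A pointwise limit of uniform variables is uniform.
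\end{proof}

\subsection{\bf Approximation by independent variables}

\

For $\varphi\in\mathcal C$, we put $s_k:=m_kL_{k-1}\alpha$ and $f_k:=\widehat\varphi_{m_k}(\,\cdot+s_k)$.

\begin{prop}\label{approx}
If $A<\infty$, there is a random variable $Z$ with $\|Z\|_2\leq10V(A+1)$ such that
\begin{equation}\label{main}
\Bigl|\varphi_{L_n}(X)-\sum_{k=1}^nf_k(U_k)\Bigr|\leq Z,\quad\forall n\geq1.
\end{equation}
\end{prop}

\begin{proof}
Let $v:\R\to\R$ be a non-decreasing function whose increment on each interval is the variation of $\varphi$ on that interval. Thus $v(y+1)=v(y)+V$. Put
$$\delta_k:=\frac5{q_{t_k+1}},\qquad \omega_k(y):=v(y+\delta_k)-v(y-\delta_k).$$
The function $\omega_k$ is 1-periodic, and $|\varphi(z)-\varphi(y)|\leq\omega_k(y)$ whenever $|z-y|\leq\delta_k$.

We have $\varphi_{L_n}(X)=\sum_{k=1}^n\varphi_{m_k}(X+L_{k-1}\alpha)$. Let us compare the $k$-th block with a rational orbit. For $0\leq j<m_k$, Lemma \ref{start} and (\ref{cf}) show that the points
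$$X+L_{k-1}\alpha+j\alpha\qquad\text{and}\qquad y_{k,j}:=X_k+L_{k-1}\alpha+j\,\frac{p_{t_k}}{m_k}$$
are at distance at most $|X-X_k|+|m_k\alpha-p_{t_k}|\leq\delta_k$. Since $m_ky_{k,0}=U_k+s_k \bmod 1$, formula (\ref{hat}) gives $\sum_j\varphi(y_{k,j})=f_k(U_k)$. Therefore
$$|\varphi_{m_k}(X+L_{k-1}\alpha)-f_k(U_k)|\leq Z_k:=\sum_{j=0}^{m_k-1}\omega_k(y_{k,j}),$$
and (\ref{main}) holds with $Z:=\sum_{k\geq1} Z_k$.

By (\ref{hat}) again, $Z_k=\widehat{(\omega_k)}_{m_k}(U_k+s_k)$ is a function of $U_k$ alone, so the $Z_k$ are independent. From $\mu(\omega_k)=\int_{-\delta_k}^{\delta_k}(v(y+1)-v(y))\,dy=2\delta_kV$ we get
$$\E Z_k=2m_k\delta_kV\leq\frac{10V}{a_{t_k+1}}.$$
Moreover $\delta_k\leq5/m_k$, so the intervals of radius $\delta_k$ around the $m_k$ equally spaced points $y_{k,j}$ cover the circle at most ten times, endpoints aside. Hence $0\leq Z_k\leq10V$ and $\Var Z_k\leq10V\,\E Z_k$. It follows that
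\[
\E Z^2=\Bigl(\sum_k\E Z_k\Bigr)^2+\sum_k\Var Z_k\leq100V^2(A^2+A).\qedhere
\]
\end{proof}

\section{\bf Limit theorems for rotations}\label{secCLT}

\subsection{\bf The CLT and the ASIP along $(L_n)$}

\begin{thm}\label{thm}
Let $\varphi\in\mathcal C$. Assume that $A<\infty$ and $\sigma_n\to\infty$. Then:

a) $\|\varphi_{L_n}\|_2=\sigma_n+O(1)$, and in particular $\|\varphi_{L_n}\|_2^2/\sigma_n^2\to1$;

b) $\varphi_{L_n}/\|\varphi_{L_n}\|_2$ converges in distribution to $\mathcal N(0,1)$;

c) there is a probability space carrying a uniform variable $X$, a Wiener process $\zeta$ and random times $\tau_1\leq\tau_2\leq\dots$ such that, almost surely,
$$\varphi_{L_n}(X)=\zeta(\tau_n)+O(1)\qquad\text{and}\qquad\tau_n/\|\varphi_{L_n}\|_2^2\to1.$$
\end{thm}

This contains Theorem 2.1 of \cite{CoIsLe19}. The hypotheses made there, $a_{t_k+1}\geq k^\beta$ with $\beta>1$ and $\sigma_n^2\geq cn$ with $c>0$, imply ours. The process $(\varphi_{L_n}(X))_n$ has the law of $(\varphi_{L_n})_n$ under $\mu$, and $O(1)$ is $o(n^{\frac12-\lambda})$ for every $\lambda<\frac12$.

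\begin{proof}
The $f_k$ are centered and, by (\ref{bound}), bounded by $V$. Skorokhod's embedding (Lemma \ref{skor}) provides independent uniform variables $(U_k)$, a Wiener process $\zeta$ and times $\tau_n=T_1+\dots+T_n$ such that
$$\zeta(\tau_n)=S_n:=\sum_{k=1}^nf_k(U_k).$$
Here the $T_k\geq0$ are independent, $\E T_k=\|f_k\|_2^2$ and $\E T_k^2\leq2V^2\,\E T_k$. Build $X$ from these $U_k$. By Proposition \ref{approx}, $|\varphi_{L_n}(X)-S_n|\leq Z$ for all $n$, with $Z\in L^2$.

As $\|S_n\|_2=\sigma_n$, the triangle inequality gives a).

The terms of $S_n$ are independent, centered and uniformly bounded, and $\sigma_n\to\infty$. So $S_n/\sigma_n\to\mathcal N(0,1)$ by Lindeberg's theorem. Together with $Z/\sigma_n\to0$ and a), this gives b).

The first assertion of c) holds because $Z<\infty$ a.s. For the second one, note that $\E\tau_n=\sigma_n^2$ and that, if $\sigma_r>0$,
$$\sum_{k>r}\frac{\Var T_k}{\sigma_k^4}\leq2V^2\sum_{k>r}\frac{\sigma_k^2-\sigma_{k-1}^2}{\sigma_k^2\,\sigma_{k-1}^2}=\frac{2V^2}{\sigma_r^2}<\infty.$$
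Kolmogorov's strong law yields $\tau_n/\sigma_n^2\to1$ a.s., and we conclude by a).
\end{proof}

{\it Remarks}: 1) The times $\tau_n$ can be taken strictly increasing. Apply Lemma \ref{skor} to $f_k(u)+\eta_k(u-\frac12)$ on $[0,1[$, with $0<\eta_k\leq2^{-k}$ chosen so that this function is a.e.\ non-zero (only countably many values of $\eta_k$ are excluded). Then $T_k>0$ a.s., while $\zeta(\tau_n)-S_n$ and $\E\tau_n-\sigma_n^2$ are bounded, so the proof is unchanged.

2) The random times can be removed. Let $\varepsilon>0$. Since $\sup_k\Var T_k<\infty$, Kolmogorov's strong law gives $\tau_n-\sigma_n^2=o(n^{\frac12+\varepsilon})$ a.s. By the reflection principle,
$$\PP\Bigl(\,\sup_{t\geq0,\ |t-\sigma_n^2|\leq n^{1/2+\varepsilon}}|\zeta(t)-\zeta(\sigma_n^2)|>n^{\frac14+\varepsilon}\Bigr)\leq4e^{-n^\varepsilon/2}.$$
By the Borel--Cantelli lemma, $S_n$, and with it $\varphi_{L_n}(X)$, equals $\zeta(\sigma_n^2)+O(n^{\frac14+\varepsilon})$ a.s.

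\subsection{\bf Application to a vector-valued step function}

\

For $0\leq b\leq1$, put $h_b(x):=1_{[0,b[}(\{x\})-1_{[0,b[}(\{x-\frac12\})$. The function $\psi=(h_{\alpha/2},h_{(1-\alpha)/2})$ is used in \cite{CoIsLe19} to study the periodic rectangular billiard. A CLT for $\psi$ is proved there (Theorem 2.5), and the remarks which follow it raise the question of an ASIP. The point $X$ of Lemma \ref{start} does not depend on the function, so our method applies to both coordinates at once.

\begin{cor}
Assume that $A<\infty$ and that, for all $k$, $q_{t_k}$ is odd and $p_{t_k}=k\bmod2$. Then there are a uniform variable $X$ and a standard planar Wiener process $\zeta$ such that, for every $\varepsilon>0$,
$$\psi_{L_n}(X)=\zeta(n/2)+O(n^{\frac14+\varepsilon})\quad\text{a.s.}$$
\end{cor}

\begin{proof}
For $0\leq u<1$ we have $\widehat{(1_{[0,b[})}_q(u)=\lfloor qb\rfloor+1_{[0,\{qb\}[}(u)$. Hence $\widehat{(h_b)}_q=h_{\{qb\}}$ when $q$ is odd. Note also that $h_0=h_1=0$ and $\mu(h_b\neq h_{b'})\leq2|b-b'|$.

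For $q=q_{t_k}$, $p=p_{t_k}$ and $\theta=q\alpha-p$, the two relevant values of $qb$ are $\frac12(p+\theta)$ and $\frac12(q-p-\theta)$. So, outside a set of measure at most $2|\theta|\leq2/q_{t_k+1}$, the function $\widehat\psi_{m_k}$ equals $(h_{1/2},0)$ if $k$ is odd and $(0,h_{1/2})$ if $k$ is even. Proposition \ref{approx} and the Borel--Cantelli lemma give, with $\xi_k:=h_{1/2}(U_k+s_k)=\pm1$,
$$\psi_{L_n}(X)=\Bigl(\sum_{k\leq n,\ k\text{ odd}}\xi_k,\ \sum_{k\leq n,\ k\text{ even}}\xi_k\Bigr)+O(1)\quad\text{a.s.}$$
Now produce the $U_k$ of odd index and those of even index by two independent applications of Lemma \ref{skor}. The two Wiener processes are the coordinates of $\zeta$. Each sum has $\frac n2+O(1)$ terms of variance 1, and the estimates of Remark 2 complete the proof.
\end{proof}

\section{\bf Appendix: Skorokhod's embedding}

The following is the classical randomized construction (\cite{Sk65}, see also \cite{Du19}). We draw points of $[0,1[$ rather than values of $f_k$, so that it also produces the variables $U_k$.

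\begin{lem}\label{skor}
Let $(f_k)_{k\geq1}$ be centered Borel functions on $[0,1[$ with $|f_k|\leq M$. There is a probability space carrying a Wiener process $\zeta$, independent uniform variables $(U_k)_{k\geq0}$ and independent variables $T_k\geq0$ such that
$$\zeta(T_1+\dots+T_n)=\sum_{k=1}^nf_k(U_k),\qquad\E T_k=\|f_k\|_2^2,\qquad\E T_k^2\leq2M^2\,\E T_k.$$
\end{lem}

\begin{proof}
Consider first one function $f$. Let $I_-,I_0,I_+$ be the sets where $f$ is negative, zero, positive, and let $b:=\int_{I_+}f\,d\mu=-\int_{I_-}f\,d\mu$. Draw a pair $(u,w)$, independent of $\zeta$, whose law is the sum of the measure
$$b^{-1}\,(f(w)-f(u))\,du\,dw\quad\text{on } I_-\times I_+$$
(omitted if $b=0$) and of the image of $\mu|_{I_0}$ under $u\mapsto(u,u)$. The total mass is $\mu(I_-)+\mu(I_+)+\mu(I_0)=1$.

Let $T$ be the first time at which $\zeta$ takes one of the values $f(u)$, $f(w)$. Put $U:=u$ if $\zeta(T)=f(u)$, and $U:=w$ otherwise. Then $\zeta(T)=f(U)$. Given $(u,w)\in I_-\times I_+$, the event $U=u$ has probability $f(w)/(f(w)-f(u))$. So the density of $U$ on $I_-$ is $b^{-1}\int_{I_+}f\,d\mu=1$. It is 1 on $I_+$ by symmetry and on $I_0$ by construction. Thus $U$ is uniform.

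Wald's identity gives $\E T=\E\,\zeta(T)^2=\|f\|_2^2$. From any starting point, the mean exit time of a subinterval of $[-M,M]$ is at most $M^2$. By the Markov property,
$$\E T^2=2\int_0^\infty\E\bigl[(T-t)1_{T>t}\bigr]\,dt\leq2M^2\int_0^\infty\PP(T>t)\,dt=2M^2\,\E T.$$

For the sequence $(f_k)$, take $\zeta$, $U_0$ and the pairs $(u_k,w_k)$ all independent. Define $(U_k,T_k)$ as above from $f_k$, the pair $(u_k,w_k)$ and the process $\zeta(\tau+\cdot)-\zeta(\tau)$, where $\tau=T_1+\dots+T_{k-1}$. By the strong Markov property, each of these processes is a Wiener process and the pairs $(U_k,T_k)$ are independent.
\end{proof}

\begin{thebibliography}{AiBeTi12}

\bibitem[AiBeTi12]{AiBeTi12}
Aistleitner (C.), Berkes (I.), Tichy (R.): On permutations of lacunary series, RIMS K\^oky\^uroku Bessatsu B34 (2012), 1--25; arXiv:1311.4930.

\bibitem[Be88]{Be88}
Berkes (I.): On almost i.i.d.\ subsequences of the trigonometric system, in: Functional Analysis (Austin, 1986--87), Lecture Notes in Math.\ 1332, Springer, 1988.

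\bibitem[BePh79]{BePh79}
Berkes (I.), Philipp (W.): An a.s.\ invariance principle for lacunary series $f(n_kx)$, Acta Math.\ Acad.\ Sci.\ Hungar.\ 34 (1979), 141--155.

\bibitem[CoIsLe19]{CoIsLe19}
Conze (J.-P.), Isola (S.), Le Borgne (S.): Diffusive behavior of ergodic sums over rotations, Stoch.\ Dyn.\ 19 (2019); arXiv:1705.10550. Statement numbers refer to the arXiv version.

\bibitem[CoLe22]{CoLe22}
Conze (J.-P.), Le Borgne (S.): On the CLT for rotations and BV functions, Ann.\ Math.\ Blaise Pascal 29 (2022), 51--97.

\bibitem[Du19]{Du19}
Durrett (R.): {\it Probability: Theory and Examples}, 5th edition, Cambridge University Press, 2019.

\bibitem[Ha80]{Ha80}
Hawkes (J.): Probabilistic behaviour of some lacunary series, Z.\ Wahrscheinlichkeitstheorie verw.\ Gebiete 53 (1980), 21--33.

\bibitem[Hu09]{Hu09}
Huveneers (F.): Subdiffusive behavior generated by irrational rotations, Ergodic Theory Dynam.\ Systems 29 (2009), 1217--1233.

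\bibitem[Kh97]{Kh97}
Khinchin (A.Ya.): {\it Continued Fractions}, Dover, 1997.

\bibitem[Sk65]{Sk65}
Skorokhod (A.V.): {\it Studies in the Theory of Random Processes}, Addison-Wesley, 1965.

\end{thebibliography}

\end{document}
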